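# Identifiability and Stability in Gabor Phase Retrieval from Four Shifts of One Window

Claude

*Autonomous unpublished manuscript*

## Abstract

Gabor phase retrieval (GPR) is the basic model of ptychography. It asks for a signal in $\mathbb C^N$, given the magnitudes of samples of its short-time Fourier transform. A generic frame with $4N-4$ vectors determines every signal up to a global phase. For a Gabor frame with a generic window, the corresponding guarantee uses all $N^2$ samples, and Bendory and Edidin asked whether a smaller subset is enough. In this paper we show that, for every $N\ge4$ and almost all windows, $4N-2$ samples taken from four consecutive shifts of the window determine every signal. No frame can do this with fewer than $4N-4-2\log_2N$ vectors, and for infinitely many $N$ our count is within two samples of the minimum. We also show that $4r$ shifts determine all Hermitian matrices of rank at most $r$, and that $16$ shifts determine all images. For prime $N\ge10s-5$, all $s$-sparse signals are determined by $4s-2$ samples. In each of these cases the recovery is Lipschitz stable.

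## 1 Introduction

Gabor phase retrieval (GPR) is the quadratic inverse problem of recovering a signal from the magnitudes of its inner products with time-frequency shifts of a known window. It models ptychography, where one probe is moved across a specimen and a diffraction pattern is recorded at each position. It also occurs in speech processing [1]. A window in $\mathbb C^N$ has $N^2$ time-frequency shifts, while a signal has only $2N-1$ real degrees of freedom once its global phase is discarded. We study how many of the $N^2$ magnitudes are needed to determine *every* signal.

For unstructured measurements the answer is nearly known. Conca et al. [2] showed that $4N-4$ generic vectors suffice, and that this many are necessary when $N-1$ is a power of two. Heinosaari et al. [3] showed that at least $4N-4-2\alpha$ vectors are always necessary, where $\alpha\le\log_2N$ is the number of ones in the binary expansion of $N-1$.

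Much less is known for Gabor frames. Bojarovska and Flinth [4] proved that, for a generic window, all $N^2$ samples determine every signal. For $s$-sparse signals of prime length they needed on the order of $s^3$ samples. Other results use fewer samples but give up part of the problem. Jaganathan et al. [5] and Bendory et al. [6] recover only generic signals, the latter from about $4N$ samples. Pfander and Salanevich [7] and Salanevich [8] add auxiliary windows. In their survey [1], Bendory and Edidin contrast the counts $N^2$ and $4N-4$, and pose the open problem of whether a smaller subset of the Gabor frame suffices. We know of no earlier guarantee for all signals, a single window, and $O(N)$ samples.

In this paper we solve this problem with the optimal leading constant. An explicit set of $4N-2$ samples, contained in four diffraction patterns, determines every signal. The result holds for almost all windows, so it holds with probability $1$ for a window drawn from any distribution with a density. We prove analogous results for low-rank matrices, multidimensional arrays, and signal classes of small Minkowski dimension. We complement them with stability results.

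For structured classes, and in one step for unconstrained signals (Lemma 4.4), we use the covering argument from the analysis of blind deconvolution by Li, Lee and Bresler [9], which builds on Riegler et al. [10]. They lift the problem to matrix recovery and compare the covering number of the constraint set with the probability that the measurements of one fixed matrix are small. Their measurement vectors are independent, whereas ours are all generated by one window. We treat the two settings as follows.

1. For structured classes, we prove a concentration of measure inequality for shifts of a single window, with essentially the same exponent as for independent vectors.
2. For unconstrained signals, the window has too few parameters for a direct count. We construct a degenerating family of complexified windows, along which the problem splits into $2N-1$ small problems, one for each diagonal of the lifted matrix. The count then applies to each of them.

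Three further ideas are borrowed. Complexification and elimination are used as in [2]. Bounding rank through an extreme diagonal is the device of Cubitt et al. [11] and Forbes and Shpilka [12], who were free to design their measurements. Isolating a dominant term in the window is how Gabor frames were shown to have full spark [13, 14].

Section 2 states the problem and its lifted form, and Section 3 states the main results. Section 4 treats low-rank matrix recovery from Gabor measurements. We prove the main results in Section 5 and conclude in Section 6.

## 2 Problem Statement

### 2.1 Notations

We identify $\mathbb Z_N$ with $\{0,\dots,N-1\}$, regard vectors in $\mathbb C^N$ as $N$-periodic sequences, and put $\omega=e^{2\pi\sqrt{-1}/N}$. The discrete Fourier transform of $z$ is $\hat z$, and $\|z\|_0$ is the number of nonzero entries of $z$. For $|\tau|<N$, the $\tau$th *diagonal* of a matrix consists of the entries $(i,j)$ with $i-j=\tau$ as integers. "Almost all" and $\operatorname{vol}$ refer to Lebesgue measure.

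Let $\Delta$ be a subset of a finite-dimensional real normed space. If $\Delta$ is bounded, let $\mathcal N_\Delta(\rho)$ be the least number of balls of radius $\rho$ that cover it. Its upper Minkowski dimension is $\limsup_{\rho\to0}\log\mathcal N_\Delta(\rho)/\log(1/\rho)$. For arbitrary $\Delta$, we write $\dim\Delta$ for the infimum of all $d$ such that $\Delta$ is a countable union of bounded sets of upper Minkowski dimension at most $d$.

We use two standard facts. First, $\dim(\Delta-\Delta')\le\dim\Delta+\dim\Delta'$, by [9, Lemma B.1] applied to the pieces. Second, if $\Delta$ is semialgebraic of dimension $d$, then it and its closure are finite unions of smooth manifolds of dimension at most $d$ [15, Chapter 2]. Hence both have $\dim\le d$.

### 2.2 Gabor Phase Retrieval

The time-frequency shifts of a window $g\in\mathbb C^N$ are
$$g_{k,\ell}(j)=\omega^{j\ell}g(j+k),\qquad (k,\ell)\in\mathbb Z_N^2 .$$
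Given a sampling set $\Lambda\subset\mathbb Z_N^2$ and a constraint set $\Omega\subset\mathbb C^N$, the problem is
$$\text{(GPR)}\qquad\text{Find }x\in\Omega\quad\text{s.t.}\quad|g_{k,\ell}^*x|^2=|g_{k,\ell}^*x_0|^2,\quad(k,\ell)\in\Lambda .$$
The $N$ samples with a common shift $k$ form one diffraction pattern.

### 2.3 Identifiability up to a Global Phase

Multiplying $x_0$ by a unimodular scalar does not change the data. Lifting removes this ambiguity. Define the linear operator
$$\mathcal A_g(M)=\big(g_{k,\ell}^*Mg_{k,\ell}\big)_{(k,\ell)\in\Lambda}.$$
The data are $\mathcal A_g(x_0x_0^*)$, and the lifted constraint set is $\Omega_{\mathcal M}=\{xx^*:x\in\Omega\}$. We also allow $\Omega_{\mathcal M}$ to be the set of Hermitian matrices of rank at most $r$, which covers mixtures of $r$ signals.

**Definition 2.1.** The set $\Omega_{\mathcal M}$ is *identifiable* if $\mathcal A_g$ is injective on it.

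For $\Omega_{\mathcal M}=\{xx^*:x\in\Omega\}$, this says that every signal in $\Omega$ is determined up to a global phase. It is the analogue of strong identifiability in [9]. It holds if and only if $\ker\mathcal A_g$ contains no nonzero element of $\Omega_{\mathcal M}-\Omega_{\mathcal M}$.

### 2.4 Stable Recovery

**Definition 2.2.** Recovery on $\Omega_{\mathcal M}$ is *Lipschitz stable* if there is $c>0$ such that
$$\|\mathcal A_g(M_1)-\mathcal A_g(M_2)\|_2\ge c\,\|M_1-M_2\|_{\mathrm F}\qquad\text{for all }M_1,M_2\in\Omega_{\mathcal M}.$$

In that case, a least squares fit over $\Omega_{\mathcal M}$ to noisy data $\mathcal A_g(M_0)+e$ lies within $2\|e\|_2/c$ of $M_0$.

## 3 Main Results

### 3.1 Identifiability Results

For $q\ge1$ and $N\ge2q$, let $\Lambda_q$ be obtained from $\{-q+1,\dots,q\}\times\mathbb Z_N$ by deleting one arbitrary point $(k,\ell_k)$ for each $k\in\{-q+1,\dots,0\}$. Thus $|\Lambda_q|=2qN-q$.

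**Theorem 3.1 (All Signals).** *Let $N\ge4$ and $\Lambda=\Lambda_2$. For almost all $g\in\mathbb C^N$, every $x\in\mathbb C^N$ is determined up to a global phase by the $4N-2$ magnitudes $|g_{k,\ell}^*x|$, $(k,\ell)\in\Lambda$.*

By [3], no system of vectors, Gabor or not, improves on this count by more than $2+2\log_2N$. By [2], none improves on it by more than two when $N-1$ is a power of two. The number of shifts is exactly optimal for $N\ge9$, because then $3N<4N-4-2\alpha$.

Theorem 3.1 follows from the case $r=1$ of the next result.

**Theorem 3.2 (Low-Rank Matrices).** *Let $N\ge4r$ and $\Lambda=\Lambda_{2r}$, so that $|\Lambda|=4rN-2r$. For almost all $g\in\mathbb C^N$, the set of Hermitian matrices of rank at most $r$ is identifiable.*

For comparison, the differences of such matrices form a set of dimension $4r(N-r)$.

The definitions of Section 2 extend coordinatewise to arrays indexed by $G=\mathbb Z_{N_1}\times\dots\times\mathbb Z_{N_p}$.

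**Theorem 3.3 (Arrays).** *Let $N_1,\dots,N_p\ge4r$ and $\Lambda=\{-2r+1,\dots,2r\}^p\times G$. For almost all $g\in\mathbb C^G$, the set of Hermitian matrices on $\mathbb C^G$ of rank at most $r$ is identifiable. In particular, a $4\times4$ scan determines every image up to a global phase.*

Next we consider structured signals, for which far fewer samples are needed.

**Theorem 3.4 (Structured Signals).** *Let $\Lambda=\{0,\dots,m-1\}\times\{0\}$. In each of the following cases, $\Omega_{\mathcal M}=\{xx^*:x\in\Omega\}$ is identifiable for almost all $g\in\mathbb C^N$.*

1. *We have $m>2\dim\Omega_{\mathcal M}$, and every nonzero $z$ in the span of two elements of $\Omega$ satisfies $\|\hat z\|_0\ge2m$.*
2. *We have $\Omega=\{x:\|x\|_0\le s\}$ and $m=4s-2$, and either $N$ is a prime with $N\ge10s-5$, or $N\ge16s^2-8s$.*

The count $4s-2$ equals the one that Wang and Xu [16] obtained for fully generic vectors. Together with Theorem 3.1, it shows that $O(s)$ Gabor samples suffice for every $s$ and every prime $N$. This improves the order $s^3$ of [4].

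Our last identifiability result concerns coded diffraction, where the shifted windows are replaced by unrelated masks $h_k$. The guarantees for random masks in [17, 18] come with algorithms, but they use a number of masks that grows with $N$. Whether $O(N)$ measurements suffice is also asked in [1].

**Corollary 3.5 (Coded Diffraction).** *Let $N\ge4$. For almost all $h_1,\dots,h_4\in\mathbb C^N$, the Fourier magnitudes of the four entrywise products $h_kx$ determine every $x\in\mathbb C^N$ up to a global phase.*

### 3.2 Stability Results

Stability requires no additional samples.

**Theorem 3.6.** *In the settings of Theorems 3.1, 3.2, 3.3 and 3.4(2), recovery is Lipschitz stable for almost all $g$.*

The constant $c$ depends on $g$ and on the size of the problem, and we do not estimate it.

## 4 Identifiability in Low-Rank Matrix Recovery

We begin with the covering argument of [9, 10], in a form that does not require independent measurements.

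**Lemma 4.1.** *Let $\mathcal T_g$ be a linear map between finite-dimensional real normed spaces, depending continuously on $g\in\mathbb C^N$. Let $\Delta$ be a subset of its domain, and let $\kappa>\dim\Delta$. Suppose that for every $X\in\Delta$ and every closed ball $B\subset\mathbb C^N$ there is $C_{X,B}$ with*
$$\operatorname{vol}\{g\in B:\|\mathcal T_gX\|\le\delta\}\le C_{X,B}\,\delta^\kappa,\qquad0<\delta\le1 .$$
*Then, for almost all $g$, we have $\mathcal T_gX\ne0$ for every $X\in\Delta$.*

*Proof.* Fix $B$ and let $K=1+\max_{g\in B}\|\mathcal T_g\|$. The set $\Delta$ is a countable union of bounded sets $\Delta'$, each of upper Minkowski dimension less than $\kappa$, on each of which $C_{X,B}$ is bounded by some $L$.

Cover $\Delta'$ by $\mathcal N_{\Delta'}(\rho)$ balls of radius $2\rho$ with centers $X_i\in\Delta'$. If $g\in B$ and $\mathcal T_gX=0$ for some $X\in\Delta'$, then $\|\mathcal T_gX_i\|\le2K\rho$ for some $i$. For small $\rho$, the set of such $g$ therefore has outer measure at most $\mathcal N_{\Delta'}(\rho)L(2K\rho)^\kappa$. This tends to $0$ as $\rho\to0$. A countable union over the sets $\Delta'$ and over balls $B$ completes the proof. ∎

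Lemma 4.1 cannot yield Theorem 3.1 directly. The operator $\mathcal A_g$ is quadratic in $g$, so every window of norm $O(\sqrt\delta)$ gives measurements of size $O(\delta)$. This forces $\kappa\le N$, while the normalized differences $xx^*-yy^*$ form a set of dimension $4N-5$. We therefore split the problem first.

For $a,b\in\mathbb C^N$ and an arbitrary complex matrix $X$, define
$$\mathcal B_{a,b}(X)_{k,\ell}=\sum_{i,j=0}^{N-1}X_{ij}\,a(i+k)\,b(j+k)\,\omega^{-\ell(i-j)},\qquad(k,\ell)\in\Lambda .$$
Then $\mathcal A_g=\mathcal B_{\bar g,g}$.

**Theorem 4.2.** *Let $N\ge2q$ and $\Lambda=\Lambda_q$. There is a nonzero polynomial $R$ on $\mathbb C^N\times\mathbb C^N$ such that, whenever $R(a,b)\ne0$, the kernel of $\mathcal B_{a,b}$ contains no nonzero matrix of rank at most $q$.*

The proof uses three lemmas. To state them, put
$$L_{k,\tau}(X)=\sum_{i-j\equiv\tau\ (\mathrm{mod}\ N)}X_{ij}\,a(i+k)\,b(j+k).$$
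We have $\mathcal B_{a,b}(X)_{k,\ell}=\sum_{\tau\in\mathbb Z_N}\omega^{-\ell\tau}L_{k,\tau}(X)$. By Fourier inversion, every $X\in\ker\mathcal B_{a,b}$ satisfies, for all $\tau$,
$$L_{k,\tau}(X)=0\quad(1\le k\le q),\qquad L_{k,\tau}(X)=\omega^{\ell_k\tau}L_{k,0}(X)\quad(-q<k\le0).\tag{1}$$

For $\tau\not\equiv0$, the functional $L_{k,\tau}$ mixes one diagonal above the main diagonal with one below it. We choose windows for which the shifts $k\ge1$ see only the former, and the shifts $k\le0$ see only the latter.

Let $\varphi(t)=t(t-N)/2$, and let $w$ be the $N$-periodic sequence that agrees with $\varphi$ on $\{0,\dots,N\}$. For $\mu\in\mathbb C^N$ and $0<\varepsilon<1$, set
$$a(j)=\varepsilon^{w(j)}\mu(j),\qquad b(j)=\varepsilon^{-w(j)},\qquad Y_{ij}=\varepsilon^{\varphi(i+1/2)-\varphi(j+1/2)}X_{ij}.\tag{2}$$
The matrix $Y$ is obtained from $X$ by scaling rows and columns, so it has the same rank.

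For $|\tau|<N$, let $K_\tau=\{1,\dots,q\}$ if $\tau\le0$, and $K_\tau=\{-q+1,\dots,0\}$ if $\tau>0$. For $k\in K_\tau$ define
$$\Phi_{k,0}(Y)=\sum_iY_{ii}\,\mu(i+k),\qquad\Phi_{k,\tau}(Y)=\sum_{\substack{i-j=\tau\\0\le j+k\le N}}Y_{ij}\,\mu(i+k)\quad(\tau\ne0).$$

**Lemma 4.3.** *Under (2), with $\mu$ fixed and $\varepsilon\to0$, we have $L_{k,0}(X)=O(\|Y\|_{\mathrm F})$ for every $k$. Moreover,*
$$\varepsilon^{-(k-1/2)\tau}L_{k,\tau}(X)=\Phi_{k,\tau}(Y)+O(\varepsilon^{N/2}\|Y\|_{\mathrm F})\qquad\text{for }|\tau|<N,\ k\in K_\tau .$$

*Proof.* Let $\eta(t)$ be the distance from $t$ to the interval $[0,N]$. We have $\varphi(t-N)=\varphi(t)-N(t-N)$ and $\varphi(t+N)=\varphi(t)+Nt$. Hence
$$w(t)=\varphi(t)-N\eta(t)\qquad\text{for all integers }-N\le t\le2N .$$
Also,
$$\varphi(i+k)-\varphi(j+k)=\varphi(i+\tfrac12)-\varphi(j+\tfrac12)+(k-\tfrac12)(i-j).$$
It follows that $\varepsilon^{-(k-1/2)\tau}L_{k,\tau}(X)=\sum_{i-j\equiv\tau}Y_{ij}\,\mu(i+k)\,\varepsilon^{E_{ij}}$, where
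$$E_{ij}=(k-\tfrac12)(i-j-\tau)+N\big(\eta(j+k)-\eta(i+k)\big).$$

If $\tau=0$, only the entries $i=j$ occur, and $E_{ii}=0$. This proves both claims for $\tau=0$.

Let $\tau<0$ and $k\ge1$. There are two kinds of entries.

- If $i-j=\tau$, then $0<i+k<j+k$. So $E_{ij}=0$ when $j+k\le N$, and $E_{ij}\ge N$ otherwise.
- If $i-j=\tau+N$, then $\eta(i+k)\le k-1$ gives $E_{ij}\ge(k-\frac12)N-(k-1)N=N/2$.

Let $\tau>0$ and $k\le0$. Again there are two kinds of entries.

- If $i-j=\tau$, then $j+k<i+k<N$. So $E_{ij}=0$ when $j+k\ge0$, and $E_{ij}\ge N$ otherwise.
- If $i-j=\tau-N$, then $\eta(i+k)\le-k$ gives $E_{ij}\ge(\frac12-k)N+kN=N/2$.

In both cases, the terms with $E_{ij}=0$ are exactly those of $\Phi_{k,\tau}$. ∎

The functional $\Phi_{k,\tau}$ depends only on the $\tau$th diagonal, so we may regard it as a functional on vectors $z$ with $z_j=Y_{j+\tau,j}$. Each of these small problems has more measurements than projective dimensions, and Lemma 4.1 applies.

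**Lemma 4.4.** *For almost all $\mu\in\mathbb C^N$ and every $|\tau|<N$, there is no $z\ne0$ with $\|z\|_0\le q$ such that $\Phi_{k,\tau}(z)=0$ for all $k\in K_\tau$.*

*Proof.* Fix $\tau$. To each $z\ne0$ with $\|z\|_0\le q$ we assign an integer $n=n(z)\in\{1,\dots,q\}$ with two properties:

- (a) the linear map $\mu\mapsto(\Phi_{k,\tau}(z))_{k\in K_\tau}$ has rank at least $n$;
- (b) $z$ lies in a coordinate subspace, or in a span of Fourier vectors, of dimension at most $n$.

*Case $\tau<0$.* Here $\Phi_{k,\tau}(z)=\sum_{j\le N-k}z_j\,\mu(j+\tau+k)$, and all arguments of $\mu$ lie in $[1,N-1]$. Let $j_0$ be the smallest index with $z_{j_0}\ne0$, and put $n=\min(q,N-j_0)$. For $k=1,\dots,n$, the smallest argument of $\mu$ that occurs with a nonzero coefficient is $j_0+\tau+k$. These arguments are distinct, which gives (a). The support of $z$ lies in $[j_0,N-1]$, so $\|z\|_0\le n$, which gives (b).

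*Case $\tau>0$.* Here $\Phi_{k,\tau}(z)=\sum_{j\ge-k}z_j\,\mu(j+\tau+k)$, and all arguments of $\mu$ lie in $[\tau,N-1]$. Let $j_0$ be the largest index with $z_{j_0}\ne0$, and put $n=\min(q,j_0+1)$. For $k=0,-1,\dots,-n+1$, the largest argument that occurs is $j_0+\tau+k$, which gives (a). Again $\|z\|_0\le n$, which gives (b).

*Case $\tau=0$.* The coefficient vectors of the $q$ linear forms in $\mu$ are consecutive cyclic shifts of $z$. After a Fourier transform, the Vandermonde determinant shows that their rank is $n=\min(q,\|\hat z\|_0)$. If $n=q$, then (b) follows from $\|z\|_0\le q$. Otherwise it follows from $\|\hat z\|_0=n$.

Now let $\Delta_n$ be the set of $z$ with $n(z)=n$ whose first nonzero entry equals $1$. By (b), it lies in finitely many affine subspaces of complex dimension at most $n-1$, so $\dim\Delta_n\le2n-2$. By (a), the hypothesis of Lemma 4.1 holds with parameter $\mu$ and $\kappa=2n$. Applying that lemma for each $n$ and $\tau$ proves the claim. ∎

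The third lemma is the observation used in [11, 12]. We state it so that it also covers arrays.

**Lemma 4.5.** *Let $Y\ne0$ have rank at most $q$, with rows and columns indexed by a finite subset of $\mathbb Z^p$. Let $\tau$ be the lexicographically smallest value of $i-j$ among the nonzero entries $Y_{ij}$. Then at most $q$ nonzero entries have $i-j=\tau$.*

*Proof.* List these entries as $(i_1,j_1),\dots,(i_n,j_n)$, with $i_1<\dots<i_n$. If $u<v$, then $i_u-j_v<\tau$, so $Y_{i_uj_v}=0$. The submatrix $(Y_{i_uj_v})$ is therefore triangular with nonzero diagonal, and $n\le q$. ∎

*Proof of Theorem 4.2.* Let $Z$ be the set of pairs $(a,b)$ for which $\ker\mathcal B_{a,b}$ contains a nonzero matrix of rank at most $q$. It is the projection of a Zariski closed subset of $\mathbb C^{2N}\times\mathbb P(\mathbb C^{N\times N})$. By the main theorem of elimination theory, $Z$ is Zariski closed. It therefore suffices to show that $Z\ne\mathbb C^{2N}$.

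Fix $\mu$ as in Lemma 4.4, and suppose that the pair (2) lies in $Z$ for every $\varepsilon\in(0,1)$. Choose corresponding kernel elements $X_\varepsilon$, scaled so that $\|Y_\varepsilon\|_{\mathrm F}=1$. Along a sequence $\varepsilon\to0$, the matrices $Y_\varepsilon$ converge to a matrix $Y\ne0$ of rank at most $q$.

For $\tau\le0$ and $k\in K_\tau$, (1) and Lemma 4.3 give $\Phi_{k,\tau}(Y)=0$. For $\tau>0$ and $k\in K_\tau$, we have $k\le0$, and they give
$$\big|\varepsilon^{-(k-1/2)\tau}L_{k,\tau}(X_\varepsilon)\big|=\varepsilon^{(1/2-k)\tau}\,|L_{k,0}(X_\varepsilon)|=O(\varepsilon^{1/2}).$$
So $\Phi_{k,\tau}(Y)=0$ in this case too.

By Lemma 4.5, some diagonal of $Y$ is nonzero and has at most $q$ nonzero entries. This contradicts Lemma 4.4. ∎

## 5 Proof of the Main Results

### 5.1 Proof of Theorems 3.1 and 3.2 and Corollary 3.5

Apply Theorem 4.2 with $q=2r$. The substitution $(a,b)=(\xi-\sqrt{-1}\,\zeta,\ \xi+\sqrt{-1}\,\zeta)$ is an invertible linear change of variables. Hence $R(\bar g,g)$ is a nonzero polynomial in $\operatorname{Re}g$ and $\operatorname{Im}g$, and it vanishes only on a null set.

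For all other $g$, the kernel of $\mathcal A_g=\mathcal B_{\bar g,g}$ contains no nonzero matrix of rank at most $2r$. A difference of two matrices of rank at most $r$ has rank at most $2r$. This proves Theorem 3.2, and Theorem 3.1 follows with $r=1$.

For Corollary 3.5, replace $a(\cdot+k)$ and $b(\cdot+k)$ by unrelated vectors $a_k,b_k$, for four values of $k$ and all $\ell$. The set of tuples whose kernel contains a nonzero matrix of rank at most $2$ is again Zariski closed. By Theorem 4.2, it omits some tuple of shifted windows, so it is a proper subset. Substituting $(a_k,b_k)=(h_k,\bar h_k)$ as above finishes the proof. ∎

### 5.2 Proof of Theorem 3.3

Put $q=2r$, and define $\mathcal B_{a,b}$ and $L_{k,\tau}$ on $G$ coordinatewise. As in the proof of Theorem 4.2 and in Section 5.1, it suffices to find one pair $(a,b)$ whose kernel contains no nonzero matrix of rank at most $q$.

In each coordinate $\nu$, choose $\mu_\nu$ as in Lemma 4.4 and form the windows (2), with a common $\varepsilon$. Let $a$ and $b$ be their tensor products, and rescale $X$ to $Y$ by the product of the factors in (2). Then $L_{k,\tau}$ is the tensor product of the one-dimensional functionals. It vanishes on the kernel for every sampled shift $k$, because no sample is deleted.

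Suppose the kernel contains a nonzero matrix of rank at most $q$ for every $\varepsilon$. Normalizing, passing to a limit and using Lemma 4.3, we obtain $Y\ne0$ of rank at most $q$ with
$$\big(\Phi_{k_1,\tau_1}\otimes\dots\otimes\Phi_{k_p,\tau_p}\big)(Y)=0\qquad\text{whenever }k_\nu\in K_{\tau_\nu}\text{ for all }\nu .\tag{3}$$

Take $\tau$ as in Lemma 4.5, and let $J$ be the set of $j$ with $Y_{j+\tau,j}\ne0$. Then $1\le|J|\le q$. Fix $j^*\in J$.

For each $\nu$, the $\nu$th coordinates of the elements of $J$ take at most $q$ values. By Lemma 4.4, the corresponding columns of the system $(\Phi_{k,\tau_\nu})_{k\in K_{\tau_\nu}}$ are linearly independent. So some linear combination of these functionals has coefficient $1$ at $j^*_\nu$ and coefficient $0$ at the other values.

The tensor product of these $p$ combinations maps $Y$ to $Y_{j^*+\tau,j^*}\ne0$. This contradicts (3). ∎

### 5.3 Proof of Theorem 3.4

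Let $\Delta$ be a set of nonzero Hermitian matrices of rank at most $2$, with $\dim\Delta<m$. Suppose that every nonzero vector $z$ in the range of an element of $\Delta$ has $\|\hat z\|_0\ge2m$. Choose $\theta<1$ with $\theta m>\dim\Delta$. By Lemma A.1 in the appendix, Lemma 4.1 applies with $\mathcal T_g=\mathcal A_g$ and $\kappa=\theta m$. Hence
$$\Delta\cap\ker\mathcal A_g=\emptyset\qquad\text{for almost all }g.\tag{4}$$

For part 1, take $\Delta=(\Omega_{\mathcal M}-\Omega_{\mathcal M})\setminus\{0\}$. Then $\dim\Delta\le2\dim\Omega_{\mathcal M}<m$. The range of $xx^*-yy^*$ lies in the span of $x$ and $y$, so (4) applies.

For part 2, the set $\Omega_{\mathcal M}$ is a semialgebraic cone of dimension $2s-1$. So $\Omega_{\mathcal M}-\Omega_{\mathcal M}$ is a semialgebraic cone of dimension at most $4s-2$. Let $\Delta$ be the closure of its intersection with the Frobenius unit sphere. Then $\Delta$ is compact and $\dim\Delta\le4s-3<m$.

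Each element of $\Delta$ is Hermitian, has rank at most $2$, and is supported on a $2s\times2s$ principal submatrix. So every nonzero $z$ in its range has $\|z\|_0\le2s$. We now use two uncertainty principles for $z\ne0$:

- for prime $N$, we have $\|z\|_0+\|\hat z\|_0\ge N+1$ [19];
- for all $N$, we have $\|z\|_0\,\|\hat z\|_0\ge N$ [20].

Under either hypothesis on $N$, they give $\|\hat z\|_0\ge8s-4=2m$. Thus (4) applies. ∎

### 5.4 Proof of Theorem 3.6

In each setting we have found a compact set $\Delta$ of unit-norm matrices that contains all normalized differences and, for almost all $g$, does not meet $\ker\mathcal A_g$. For Theorems 3.1–3.3, it is the set of unit-norm matrices of rank at most $2r$. For Theorem 3.4(2), it is the set constructed in Section 5.3. Take $c=\min_{X\in\Delta}\|\mathcal A_g(X)\|_2>0$. ∎

## 6 Conclusions

We showed that $4N-2$ of the $N^2$ Gabor magnitudes determine every signal, stably and for almost all windows. This answers the question of Bendory and Edidin, and shows that the Gabor structure costs at most two samples over the count $4N-4$ for generic frames. The method also covers low-rank matrices, arrays, and sparse signals.

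Our results concern consecutive shifts and do not provide a reconstruction algorithm. We have not determined whether the last two samples can be removed, or how the stability constant depends on $N$.

## Appendix A Concentration of Measure

**Lemma A.1.** *Let $X\ne0$ be a Hermitian matrix of rank at most $2$, such that every nonzero $z$ in its range has $\|\hat z\|_0\ge2m$. For every ball $B\subset\mathbb C^N$ and every $\theta\in(0,1)$, there is a constant $C$ such that*
$$\operatorname{vol}\{g\in B:|g_{k,0}^*Xg_{k,0}|\le\delta\ \text{ for }k=0,\dots,m-1\}\le C\delta^{\theta m},\qquad0<\delta\le1 .$$

*Proof.* Constants below may depend on $X$, $B$, $m$ and $\theta$. Let $(Sz)(j)=z(j-1)$, and write $z_k=(S^kz)^*g=z^*g_{k,0}$. This is a linear form in $g$. By the hypothesis and the Vandermonde determinant,
$$z,Sz,\dots,S^{2m-1}z\ \text{ are linearly independent for every }z\ne0\text{ in the range of }X.\tag{5}$$
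A family of linearly independent forms maps Lebesgue measure on $B$ to a measure with bounded density and bounded support. We may therefore use such forms as coordinates and integrate over a fixed polydisc.

If $X$ has rank one, then $X=\pm uu^*$. The independent forms $u_0,\dots,u_{m-1}$ are each confined to a disc of area $\pi\delta$, and the claim follows.

Now let $X$ have rank two. In any basis $u,v$ of its range, the $k$th constraint reads
$$\big|\,A|u_k|^2+2\operatorname{Re}(D\,\overline{u_k}\,v_k)+A'|v_k|^2\,\big|\le\delta,\tag{6}$$
where $A,A'$ are real and $AA'\ne|D|^2$.

*Step 1: choice of coordinates.* Let $n\ge1$ be the least integer such that the family $\{S^ju,S^jv:0\le j\le n\}$ is linearly dependent.

If $n\ge m$, take $u_0,\dots,u_{m-1},v_0,\dots,v_{m-1}$ as coordinates, and put $d=m$.

Suppose instead that $n<m$. By minimality, a dependence has a nonzero term of top degree $n$. We choose the basis so that this term is $S^nv$. Then
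$$P(S)v=Q(S)u,\qquad\deg P=n,\qquad d:=\deg Q<n .$$
Here $Q\ne0$ by (5). Put $e=n-d\ge1$.

We claim that $u,\dots,S^{d-1}u,\ v,\dots,S^{m-1+e}v$ are linearly independent. Suppose that $P_1(S)v=Q_1(S)u$, with $\deg Q_1<d$ and $\deg P_1\le m-1+e$. Then $(QP_1-Q_1P)(S)v=0$. This polynomial has degree at most $m-1+n<2m$, so $QP_1=Q_1P$ by (5). If $Q_1\ne0$, then $\deg P_1=\deg Q_1+e<n$, contrary to the minimality of $n$. So $Q_1=0$, and then $P_1=0$. This proves the claim.

Take $u_0,\dots,u_{d-1},v_0,\dots,v_{m-1+e}$ as coordinates. Apply $S^{k-d}$ to the relation $P(S)v=Q(S)u$ and use induction on $k$. For $d\le k<m$ this gives
$$u_k=\gamma\,v_{k+e}+\big(\text{a linear form in }u_0,\dots,u_{d-1},v_0,\dots,v_{k+e-1}\big),\qquad\gamma\ne0 .$$

*Step 2: triangular structure.* Define $y_k=u_k$ for $k<d$, and $y_k=v_{k+e}$ for $d\le k<m$. These are $m$ distinct coordinates, with the following properties.

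- The form $u_k$ is a fixed nonzero multiple of $y_k$, plus terms that do not involve $y_k,\dots,y_{m-1}$.
- The coordinate $v_k$ is not one of $y_k,\dots,y_{m-1}$.

We integrate the product of the indicators of (6) over $y_{m-1},y_{m-2},\dots,y_0$, in this order, and then over the remaining coordinates.

*Step 3: the case $A\ne0$.* With the other coordinates fixed, (6) confines $y_k$ to an annulus or disc of area at most $C\delta$. The total volume is at most $C\delta^m$.

*Step 4: the case $A=0$.* Now $D\ne0$, and for $v_k\ne0$ the constraint (6) confines $y_k$ to a strip of width at most $C\delta/|v_k|$. Since $\theta<1$, the integral of $1+|y|^{-\theta}$ along any chord of a fixed disc is uniformly bounded. Hence
$$\int_{\text{strip}\,\cap\,\text{disc}}\big(1+|y_k|^{-\theta}\big)\,dy_k\le C\min\Big(1,\frac{\delta}{|v_k|}\Big)\le C\,\delta^\theta\,|v_k|^{-\theta}.\tag{7}$$

Thus the $k$th integration contributes a factor $C\delta^\theta$ and leaves the weight $|v_k|^{-\theta}$. Each coordinate receives at most one such weight. If $v_k$ is one of the variables $y_j$, then $j<k$, and its weight is absorbed by (7) at the $j$th integration. Otherwise its weight is integrable over the disc. The total volume is at most $C\delta^{\theta m}$. ∎
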